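\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\overline{\mathcal{K}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{A short proof of the non-triviality of $g$-loop cycles of the space of long embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yoshioka constructed $2$-loop and $3$-loop cycles of the space of long embeddings $\R^j\to\R^n$ modulo immersions $(j\geq2,\ n-j\geq 2)$ and proved that they detect the top hairy graph cohomology. We give a short, self-contained proof. We adapt the Gauss map of $\R^n$ to the path of immersions. All hidden faces of the configuration space integrals then vanish, so neither correction terms nor auxiliary graph complexes are needed. The same freedom in the Gauss map localizes the integrals at the crossings of a cycle, where the STU relation evaluates them. The argument works for any number $g\geq2$ of loops. In codimension two, it also gives a lower bound for the rank of the $(g-1)(j-1)$-th homotopy group.
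\end{abstract}

\part*{Introduction}

Let $\mathcal K_{n,j}$ be the space of \textit{long embeddings}, that is, of embeddings $\R^j\to\R^n$ which agree with the linear inclusion $\iota$ off a compact set. A point of $\K_{n,j}$, the space of long embeddings \textit{modulo immersions}, is a path $(f^t)$ of long immersions from an embedding $f^0$ to $f^1=\iota$. Throughout, $j\geq2$ and $c=n-j\geq2$, and coefficients are real unless stated otherwise.

For $c\geq3$, Fresse, Turchin and Willwacher \cite{FTW}, building on \cite{AT}, computed the rational homotopy of $\K_{n,j}$ in terms of the \textit{hairy graph complex} $HGC_{n,j}$. They rely on the convergence of embedding calculus, which is unavailable for $c=2$. The configuration space integrals of Bott, Cattaneo, Rossi, Sakai and Watanabe \cite{Bot,CR,Sak,SW} do apply when $c=2$, but the contributions of \textit{hidden faces} confined them to graphs with at most one loop.

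Yoshioka went beyond one loop. In \cite{Yos1} he associated a cycle $\psi_C$ with a chord diagram $C$ on oriented lines. In \cite{Yos4} he proved that certain of these cycles, which span subspaces $\mathcal H_{n,j}(g)\subset H_*(\K_{n,j})$ for $g=2,3$, detect the top cohomology of the $g$-loop part of $HGC_{n,j}$. That proof cancels hidden faces by a decorated graph complex, built from a bar construction and integrated by Chen's iterated integrals. It links this complex to $HGC_{n,j}$ by three quasi-isomorphisms \cite{Yos3}, and then combines the counting formula of \cite{Yos1} with a case-by-case computation. Irikura \cite{Iri} has since used the same integrals to show that $\mathcal K_{n,n-2}$ has rational homotopy of infinite dimension in infinitely many degrees when $n\geq5$ is odd.

In this paper, we prove the main theorem of \cite{Yos4} without these tools. A top cocycle $h$ is given by a weight $w(\Gamma)$ for each uni-trivalent hairy graph $\Gamma$, and a chord diagram $C$ determines such a graph $\Gamma(C)$.

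\begin{theorem}\label{main}
For every $g\geq2$ there is a bilinear map
\[
Pair: H^{top}(HGC_{n,j}(g))\otimes H_*(\K_{n,j})\longrightarrow\R
\]
with the following properties.
\begin{itemize}
\item[(1)] If $h$ has order $\leq k$ and $C$ is a $g$-loop chord diagram of order $k$, then $Pair(h,\psi_C)=\pm w(\Gamma(C))$.
\item[(2)] For $g=2,3$, its restriction to $H^{top}(HGC_{n,j}(g))\otimes\mathcal H_{n,j}(g)$ is non-degenerate in the first factor.
\end{itemize}
\end{theorem}

Part (2) is the theorem of \cite{Yos4}, for the same cycles. We also obtain its application to homotopy groups, for all loop numbers.

\begin{coro}\label{cor}
Let $g\geq2$. The rank of $\pi_{(g-1)(j-1)}(\K_{j+2,j},\iota)$ is at least $\dim H^{top}(HGC_{j+2,j}(g))$. In particular, $\pi_{j-1}(\mathcal K_{j+2,j},\iota)$ and $\pi_{2(j-1)}(\mathcal K_{j+2,j},\iota)$ have infinite rank.
\end{coro}

The statement on $\pi_{j-1}$ is due to Budney--Gabai and Watanabe \cite{BG,Wat}, and that on $\pi_{2(j-1)}$ to Yoshioka.

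Let us describe the proof. A path of immersions yields a framing of $\R^n$ in which the derivative of the embedding is constant. If the Gauss map is defined by this framing near the diagonal, the integral along a hidden face is a number independent of the embedding, and it vanishes by a symmetry or a degree count. So one sum over graphs is already a cocycle. To evaluate it on $\psi_C$, we choose the Gauss map so that a crossing is seen only by an edge with both ends near it. A graph of order $k$ has $2k$ vertices and there are $k$ crossings, so only chord diagrams survive. The STU relation reassembles them into $\Gamma(C)$.

Several ingredients are borrowed. Integrals defined by a framing, and the involution at a bivalent vertex, go back to Kontsevich \cite{Kon}. Leturcq \cite{Let} used framings of the ambient space for one-loop invariants of long knots. Normalizing a propagator to localize the integrals is the method of Kuperberg and Thurston \cite{KT}. Our degree count is close to the one behind relative formality in \cite{TW}. Lemma \ref{pbw} is a version of Bar-Natan's theorem \cite{Bar}, adapted to these graphs for even $c$ in \cite{Yos2}, and Lemma \ref{count} is a form of the graph--tree pairing of \cite{Sin,Yos1}. Our contribution is to tie the framing to the derivative of the embedding, and to derive the theorem directly from this choice. The proof of Theorem \ref{main} quotes the compactification of configuration spaces and the Poincar\'e--Birkhoff--Witt theorem. From Yoshioka's papers it takes only the definition of the cycles. We do not compare our cocycles with those of \cite{Yos3}.

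Section \ref{s1} collects the facts on graphs, Section \ref{s2} constructs the cocycles, and Section \ref{s3} proves Theorem \ref{main}. Section \ref{s4}, which the theorem does not need, proves Corollary \ref{cor}.

\section{Preliminaries on graphs}\label{s1}

\subsection{BCR graphs and hairy graphs}

\begin{definition}
A \textit{BCR graph} is a connected graph with white and black vertices, at least one of them black, and with dashed and solid edges. A white vertex has three half-edges, all dashed. A black vertex has exactly one dashed half-edge. The solid edges are directed and form disjoint directed paths, called \textit{lines}; a black vertex without solid edges also counts as a line. The number of vertices is $2k$, where $k$ is the \textit{order}, and the first Betti number is the \textit{loop number} $g$. A \textit{hairy graph} is a BCR graph without solid edges, and its \textit{hairs} are the edges at black vertices.

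Give white vertices, black vertices, dashed edges and solid edges the parities of $n$, $j$, $n-1$ and $j-1$. An \textit{orientation} is a word listing all vertices and edges, together with directions of the dashed edges. Permuting the word changes it by the Koszul sign, and reversing a dashed edge changes it by $(-1)^n$.
\end{definition}

\begin{definition}
A \textit{degenerate graph} $\Delta$ is defined in the same way, except that one vertex $x$ has one dashed half-edge too many. It has three \textit{resolutions}, in which $x$ is split into an edge $e$ from $x$ to a new vertex $y$.
\begin{itemize}
\item[(IHX)] If $x$ is white, they are the three splittings into two trivalent vertices.
\item[(STU)] If $x$ is black, either $y$ is white and takes both dashed half-edges, or $y$ is black, follows $x$ on its line, and takes one of the two.
\end{itemize}
We orient a resolution by writing the odd pair $ye$ before the word of $\Delta$. (For white $x$, exchanging the roles of $x$ and $y$ gives the same orientation.) Let $\A_{k,g}$ be the span of oriented BCR graphs of order $k$ with $g$ loops, modulo the relations that the three resolutions of any $\Delta$ sum to zero. Let $\B_{k,g}$ be the span of the hairy ones modulo IHX.
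\end{definition}

The complex $HGC_{n,j}(g)$ is spanned by dashed graphs as above whose white vertices have valence at least three, and its differential contracts edges between white vertices \cite{AT}. Its top part consists of the uni-trivalent graphs and receives no differential. Hence $H^{top}(HGC_{n,j}(g))$ consists of the sums
\[
h=\sum_\Gamma \frac{w(\Gamma)}{|\Aut\Gamma|}\,\Gamma,\qquad w\in\bigoplus_k\B_{k,g}^{*}.
\]
The \textit{order} of $h\neq0$ is the largest $k$ for which $w$ is non-zero on $\B_{k,g}$.

\begin{lemma}\label{pbw}
There is a linear map $\sigma:\A_{k,g}\to\B_{k,g}$ which sends each hairy graph to itself.
\end{lemma}

\begin{proof}
Collapse one line of a graph to a black vertex $x$ with dashed half-edges $a_1,\dots,a_m$, and orient the collapsed graph. Given planar rooted binary trees $t_1,\dots,t_r$ whose leaves are the $a_i$, let $\langle t_1|\cdots|t_r\rangle$ be the graph in which $x$ is replaced by a line with $r$ vertices, starting at $x$, and $t_i$ hangs from the $i$-th vertex.

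We orient it as follows. Each new vertex $y$ forms an odd pair $Y=ye$ with the edge which reaches it from the side of $x$. Regard the $a_i$ as auxiliary odd letters. Spell the tree $[A,B]$ as $AYB$, where $Y$ belongs to the white vertex joining $A$ and $B$. Spell $A|B$ as $AYB$, where $Y$ belongs to the black vertex carrying $B$. Write the resulting word before that of the collapsed graph, move the $a_i$ to the front in the order $a_1\cdots a_m$, and erase them.

Every subtree is spelled by an odd word, so $[A,B]=-[B,A]$. The words $AYBXC$, $BYCXA$, $CYAXB$ of the three terms of the Jacobi identity differ by even permutations, so this identity is an IHX relation. Hence $\langle t\rangle$ is defined modulo IHX for every multilinear element $t$ of the free Lie algebra $L$ on the $a_i$. In the same way, STU reads
\begin{equation}\label{stu}
\langle\cdots|A|B|\cdots\rangle-\langle\cdots|B|A|\cdots\rangle+\langle\cdots|[A,B]|\cdots\rangle=0.
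\end{equation}

By the Poincar\'e--Birkhoff--Witt theorem, symmetrization $S(L)\to U(L)$ is an isomorphism. Projection onto $S^1(L)$ thus gives a map $\varpi:U(L)\to L$ which is the identity on $L$ and is natural in $L$. Define $\sigma$ by making the replacement
\[
\langle a_1|\cdots|a_m\rangle\longmapsto(-1)^{m-1}\langle\varpi(a_1\cdots a_m)\rangle
\]
on every line. This respects IHX and fixes hairy graphs. Substituting a tree for a letter replaces one odd word by another, so by naturality $\langle t_1|\cdots|t_r\rangle$ goes to $(-1)^{r-1}\langle\varpi(t_1\cdots t_r)\rangle$. Therefore \eqref{stu} goes to zero.
\end{proof}

\subsection{Generators of the $2$-loop and $3$-loop parts}

For $g\geq2$, the \textit{core} of a hairy graph is the trivalent graph obtained by pruning all attached trees and forgetting bivalent vertices. We write $\Theta(p,q,r)$ for the theta graph with $p$, $q$, $r$ hairs on its three edges.

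\begin{lemma}\label{gen}
\begin{itemize}
\item[(a)] For $g\geq2$, the space $\B_{k,g}$ is spanned by bridgeless cores with hairs attached to their edges.
\item[(b)] $\B_{k,2}$ is spanned by the graphs $\Theta(p,0,r)$ with $p,r\geq1$.
\item[(c)] $\B_{k,3}$ is spanned by tetrahedra in which the edges carrying hairs form a path of length two or three.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If an attached tree is not a single hair, IHX at its root edge moves a vertex onto the core. So we may assume that only hairs are attached. IHX also \textit{slides} a hair: a hair next to a vertex of the core is a signed sum of the hairs on the other two half-edges there. If the core has a bridge, choose one, $e$, with an end on a cycle. Slide all hairs off $e$ and apply IHX at $e$. In both new graphs $e$ lies on a cycle, and no new bridge appears. Induction gives (a).

For $g=2$, the only bridgeless core is the theta graph. For $g=3$, there are the tetrahedron and the square with two opposite edges doubled. Clearing a simple edge of the square and applying IHX there gives two tetrahedra. A theta graph or tetrahedron with only one hair is zero. Indeed, the three terms of a sliding relation are permuted by a rotation of order three, which preserves orientation because its order is odd.

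(b) Slide all hairs off the middle edge. If they now lie on a single edge, slide one of them off it.

(c) Clear the edges of a spanning path one after another. The hairs then lie on the complementary path of length three. If they occupy a single edge or two opposite edges, slide one hair.
\end{proof}

\section{Construction of the cocycles}\label{s2}

\subsection{Gauss maps adapted to a family}

Let $C_2(\R^n)$ be the usual compactification of the space of pairs of distinct points \cite{BT,Let}. Its boundary consists of faces at infinity and the diagonal face $\R^n\times S^{n-1}$, on which $(x,u)$ records the limiting direction $u$ of $x-y$. The \textit{standard} Gauss map $(x-y)/|x-y|$ extends smoothly to $C_2(\R^n)$.

\begin{definition}
A \textit{Gauss map} is a smooth map $\phi:C_2(\R^n)\to S^{n-1}$ together with a \textit{frame} $\tau:\R^n\to GL_n^+(\R)$, equal to the identity off a compact set. We require that $\phi(y,x)=-\phi(x,y)$, that $\phi$ is standard on the faces at infinity, and that $\phi(x,u)=\tau(x)u/|\tau(x)u|$ on the diagonal face.
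\end{definition}

Let $\mathrm{Inj}$ be the space of linear injections $\R^j\to\R^n$. By a \textit{family} over a compact manifold $X$ we mean a smooth family of long embeddings $f$, each with a compactly supported homotopy $\gamma^t:\R^j\to\mathrm{Inj}$ from $\gamma^0=df$ to $\gamma^1=\iota$. A smooth map $X\to\K_{n,j}$ gives a family, with $\gamma^t=df^t$.

\begin{definition}
Gauss maps $\phi$ parametrized by $X$ are \textit{adapted} to the family if they come with paths $(\phi^t,\tau^t)$, from $\phi^0=\phi$ to the standard Gauss map with the identity frame, such that $\tau^t(f(p))\,\gamma^t(p)=\iota$. In particular,
\begin{equation}\label{adapt}
\tau(f(p))\,df_p=\iota\qquad(p\in\R^j).
\end{equation}
\end{definition}

\begin{lemma}\label{exist}
Every family has adapted Gauss maps. For a family over $X\times[0,1]$, any choice over $X\times\{0,1\}$ extends.
\end{lemma}

\begin{proof}
Everything is prescribed at $t=1$, so each step is a lifting or an extension of a homotopy, and can be made relative to $X\times\{0,1\}$. Lift $\gamma^t$ through the fibration $GL_n^+(\R)\to\mathrm{Inj}$, $\tau\mapsto\tau^{-1}\iota$. This defines $\tau^t$ on the submanifold $f(\R^j)$. Extend it to $\R^n$ with compact support. This prescribes $\phi^t$ on $\partial C_2(\R^n)$. Extend it to $C_2(\R^n)$ equivariantly, which is possible because the exchange of the two points acts freely.
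\end{proof}

A \textit{box} is a subset of $\R^n$ which is a compact convex body in some chart. For boxes $U'\subset\operatorname{int}U$ in the same chart, we say that $U$ \textit{shields} $U'$ if $\phi(x,y)$ is independent of $x\in U'$ whenever $y$ is outside $U$ or near $\partial U$.

\begin{lemma}\label{shield}
Given finitely many disjoint chains of nested boxes, a Gauss map can be deformed, relative to $\partial C_2(\R^n)$ and smoothly in parameters, so that each box shields the next smaller one.
\end{lemma}

\begin{proof}
For one pair, choose a box $U''$ strictly between $U'$ and $U$ and a point $o\in U'$. Put $\kappa_t(x)=x+t\beta(x)(o-x)$, where the cutoff $\beta$ is $1$ on $U'$ and is supported in $\operatorname{int}U''$. Let $\mu$ be a cutoff which is $0$ on $U''$, and is $1$ outside $U$ and near $\partial U$. The deformation is
\[
(x,y)\longmapsto\phi\bigl(\kappa_{t\mu(y)}(x),\ \kappa_{t\mu(x)}(y)\bigr),\qquad 0\leq t\leq1.
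\]
A point moves only inside $U''$, and only when the other point is outside $U''$. So the points stay distinct, and the boundary values do not change. Treat each chain from the outside in; later steps preserve what earlier steps achieved.
\end{proof}

\subsection{The configuration space integrals}

Fix a family over $X$ with adapted Gauss maps. For a graph $\Gamma$, let $\mathrm{Conf}_\Gamma\to X$ be the bundle of configurations of its vertices in $\R^n$, where a black vertex is a point $f(p)$ with $p\in\R^j$. Its fibres have a compactification as manifolds with corners, to which the maps to $C_2(\R^n)$ and $C_2(\R^j)$ extend smoothly. The faces of codimension one correspond to the sets $S$ of vertices which collide or which escape to infinity \cite{BT,CR}, \cite[Section 2.4]{Let}.

For a dashed edge $e$ from $x$ to $y$, let $\omega_e$ be the pull-back by $\phi(x,y)$ of the round form of total volume one. For a solid edge from $p$ to $q$, define $\omega_e$ likewise by $(p-q)/|p-q|\in S^{j-1}$. If $\Gamma$ is oriented by the word $x_1x_2\cdots e_1e_2\cdots$, set
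\[
I(\Gamma)=\int_{x_1}\int_{x_2}\cdots\ \omega_{e_1}\wedge\omega_{e_2}\wedge\cdots\ \in\Omega^*_{dR}(X),
\]
where fibre directions are written first. This is compatible with the sign rules for orientations. We set $I(\Gamma)=0$ if $\Gamma$ has a loop edge. It also vanishes if $\Gamma$ has a double dashed edge, since $\omega_e^2=0$. The same definition applies to degenerate graphs.

We use one degree count repeatedly. Let $S$ consist of $V=V_\circ+V_\bullet$ white and black vertices of a BCR graph. Take $E$ edges, $E_d$ of them dashed, including all dashed edges at vertices of $S$. Then $2E_d\geq3V_\circ+V_\bullet$, that is, $2(E_d-V_\circ)\geq V$. As $c\geq2$, the degree $N$ of the product of their forms satisfies
\begin{equation}\label{deg}
N-(nV_\circ+jV_\bullet)=(j-1)(E-V)+c(E_d-V_\circ)-V\ \geq\ (j-1)(E-V).
\end{equation}
Applied to the whole graph, the equality shows that $I(\Gamma)$ has degree $d=k(c-2)+(g-1)(j-1)$.

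\begin{theorem}\label{closed}
For $g\geq1$, the following sum over BCR graphs of order $k$ with $g$ loops is closed:
\[
Z_{k,g}=\sum_\Gamma\frac{I(\Gamma)\otimes[\Gamma]}{|\Aut\Gamma|}\ \in\ \Omega^d_{dR}(X)\otimes\A_{k,g}.
\]
\end{theorem}

\begin{proof}
By Stokes' theorem, $dI(\Gamma)$ is a sum of integrals along faces. We may assume that $\Gamma$ has no loop edge and no double dashed edge.

Suppose that $S$ escapes to infinity. The forms of the $E$ edges meeting $S$ are then pulled back from the space of positions of $S$ modulo dilation, of dimension $nV_\circ+jV_\bullet-1$. Since $\Gamma$ is connected and is not a tree, $E\geq V$. Their product vanishes by \eqref{deg}.

Suppose that $S$ collides, and apply $\tau$ to the tangent space at the point of collision. By \eqref{adapt}, the face becomes a product $F_S\times\mathrm{Conf}_{\Gamma/S}$. Here $F_S$ is the space of configurations of $S$ in $\R^n$, with the black vertices in $\R^j$, modulo dilations and translations (along $\R^j$ if $S$ has a black vertex). The edges inside $S$ give standard forms on $F_S$, with product $\omega_S$. The other forms come from $\mathrm{Conf}_{\Gamma/S}$. So the face contributes only if $\omega_S$ has top degree on $F_S$ and $\int_{F_S}\omega_S\neq0$. This never happens when $|S|\geq3$:
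\begin{itemize}
\item Let some $y\in S$ have a dashed edge leaving $S$. Then $y$ has at most two edges inside $S$, dashed if $y$ is white and solid if $y$ is black. If it has at most one, we can move $y$ alone, along the ray from its neighbour if there is one, without changing any direction. This is a non-trivial motion in $F_S$, so a top-degree $\omega_S$ is zero. If it has two, write them as $x_1\to y\to x_2$, and let $m=n$ or $j$ according to the colour of $y$. The involution $y\mapsto x_1+x_2-y$, defined almost everywhere, multiplies the orientation by $(-1)^m$. It exchanges two forms of degree $m-1$, so it multiplies $\omega_S$ by $(-1)^{m-1}$. The integral is zero.
\item Let no dashed edge leave $S$. Then $S$ has a black vertex, because $\Gamma$ is connected. If the subgraph on $S$ is disconnected, translating its smallest component along $\R^j$ is again a motion which changes no direction. If it is connected, then $E\geq V-1$, and \eqref{deg} gives $\deg\omega_S>nV_\circ+jV_\bullet-j-1=\dim F_S$.
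\end{itemize}

If $|S|=2$, then $F_S$ is $S^{j-1}$ when both vertices are black and $S^{n-1}$ otherwise. The degree of $\omega_S$ is right only if $S$ spans a single edge $e$, which is solid in the first case and dashed in the second. These are exactly the edges which exhibit $\Gamma$ as a resolution of a degenerate graph $\Delta=\Gamma/e$. Orient $\Gamma$ as such, with $e$ from $x$ to $y$ and with $m$ as above. Stokes' formula for $\int_y$ gives the sign $(-1)^m$, and $\omega_e$ has integral $(-1)^m$ as $y$ runs around $x$. So the face contributes $I(\Delta)$. Grouping the pairs $(\Gamma,e)$ by $\Delta$, we get
\[
dZ_{k,g}=\sum_\Delta\frac{I(\Delta)}{|\Aut\Delta|}\otimes(\text{sum of the three resolutions of }\Delta)=0.\qedhere
\]
\end{proof}

By Lemma \ref{exist}, the class of $Z_{k,g}$ depends only on the homotopy class of the family, and it is natural in $X$. Homology classes of $\K_{n,j}$, and relations among them, are carried by finite complexes, which we may thicken to compact manifolds with smooth maps. We thus obtain a linear map
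\[
z_{k,g}:H_d(\K_{n,j})\longrightarrow\A_{k,g},
\]
which we extend by zero to the other degrees.

\begin{definition}
For a top cocycle $h$ with weights $w$, set $Pair(h,\xi)=\sum_k w\bigl(\sigma z_{k,g}(\xi)\bigr)$.
\end{definition}

\section{Non-triviality of the cycles}\label{s3}

\subsection{Review of the cycles}\label{cycles}

We recall the construction of \cite{Yos1,Yos4}, which builds on the ribbon presentations of \cite{HKS,HS} and the perturbations of \cite{SW}.

\begin{definition}
A \textit{chord diagram} $C$ of order $k$ consists of $2k$ points on $s$ oriented lines, paired by $k$ directed chords. It is connected, and the first point of each line, its \textit{origin}, is the tail of a chord. Its loop number is $g=k-s+1$. The hairy graph $\Gamma(C)$ is obtained by regarding each line, from its origin on, as a dashed path ending at a new black vertex. The origins are smoothed out, and the other points become white vertices.
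\end{definition}

The ribbon presentation of $C$ is a union of disks and bands. Each line gives a \textit{branch}: a band running from a disk, the \textit{origin leaf}, to a common base disk. At each later tail, the band is interrupted by a disk called a \textit{node}, to which a \textit{side leaf} is attached by a band. At the head of the $i$-th chord, the band passes through the leaf of the tail of that chord; this is the $i$-th \textit{marked crossing}. Thicken the presentation to dimension $j+1$, take its boundary, and form the connected sum with $\iota$. The result is $\R^j$ with branched fingers. Growing the fingers out of small balls parametrizes it, and retracting them through immersions gives a path to $\iota$. There are two kinds of parameters.

\textit{Nodes.} At each of the $g-1$ nodes, the foot of the side tube travels over a sphere $S^{j-1}$ around the foot of the tube leading towards the origin leaf. This gives a parameter $\theta\in T=(S^{j-1})^{g-1}$.

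\textit{Crossings.} In local coordinates $(x_1,x_2,y,z)\in\R\times\R\times\R^{c-1}\times\R^{j-1}$, with $y=(y_1,y')$, the thickened leaf and band are
\[
\{x_1^2+y_1^2\leq1,\ x_2=0,\ y'=0,\ |z|_\infty\leq\tfrac12\},\qquad\{|x_1|\leq\tfrac12,\ y=0,\ |z|_\infty\leq\tfrac14\}.
\]
Let $\D\subset\R^{c-1}$ be the unit ball centred at $(1,0,\dots,0)$, so that $0\in\partial\D$. For $v\in\D$, the band is displaced to $y=\beta(x_2)v$, where $\beta$ is a bump function with $\beta(0)=1$.

We obtain long immersions $f_{v,\theta}$, with paths to $\iota$, for all $(v,\theta)\in\D^k\times T$. They are embeddings when $v\in(\partial\D)^k$, and this is the cycle
\[
\psi_C:(S^{c-2})^k\times T\longrightarrow\K_{n,j}.
\]
We allow the presentation to have further leaves and crossings which carry no parameters. The replaced cycles $d'$ of \cite{Yos4} are of this kind. We use only the following three features.

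\begin{itemize}
\item[(P1)] There are disjoint boxes $U_1,\dots,U_k$ such that $f_{0,\theta}^{-1}(U_i)$ consists of two \textit{sheets}, an annulus $A_i\cong S^{j-1}\times[0,1]$ and a $j$-disk $D_i$. We have $f_{v,\theta}=h_{i,v_i}\circ f_{0,\theta}$ on $A_i$, and $f_{v,\theta}=f_{0,\theta}$ off the annuli. Here the $h_{i,v}$ are diffeomorphisms supported in $\operatorname{int}U_i$, with $h_{i,0}=\mathrm{id}$.
\item[(P2)] As $v_i$ runs over $\D$, the image of a segment $\{u\}\times[0,1]\subset A_i$ meets that of $D_i$ exactly once, transversally.
\item[(P3)] Choosing a point on the core sphere of each $A_i$, and the centre of each $D_i$, defines a map $P:(S^{j-1})^k\times T\to\mathrm{Conf}_{2k}(\R^j)$. Up to homotopy and orientation, $P$ is the \textit{planetary system} of $C$: the origins are fixed, and the later points of each line run independently over small concentric spheres around its origin, with increasing radii.
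\end{itemize}

For (P1), take $U_i$ slightly larger than the region swept by the band, and let $h_{i,v}$ extend its displacement. In (P2), the intersection is at $x_2=0$, $v_i=(\sqrt{1-x_1^2},0,\dots,0)$. For (P3), note that each branch grows out of its own ball in $\R^j$. There, a head appears as an annulus surrounding the earlier sheets of its line, and a later tail as a disk which $\theta$ carries around them.

\begin{notation}[{\cite[Section 2]{Yos4}}]
The space $\mathcal H_{n,j}(g)$ is spanned by one cycle $\psi_C$ for each graph $\Gamma$ in the following list. The diagram $C$ is obtained by cutting edges of $\Gamma$ into chords, so that $\Gamma(C)=\Gamma$. For $g=2$, the graphs are the $\Theta(p,q,r)$ with $p,r\geq1$. For $g=3$, they are the tetrahedra in which the edges carrying hairs form a path of length two or three, or contain a $4$-cycle.
\end{notation}

\subsection{Proof of the main theorem}

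Let $G$ be a dashed graph, possibly disconnected, with trivalent white and univalent black vertices, and fix an orientation of it. On the configuration space of its black vertices in $\R^j$, consider the closed $\A_{k,g}$-valued form
\[
\Omega_G=\sum_\Lambda\omega_\Lambda\otimes[G\cup\Lambda].
\]
Here $\Lambda$ runs over the sets of solid edges which make $G$ a $g$-loop BCR graph, and $\omega_\Lambda$ is the product of their forms. The edges of $\Lambda$ are appended to the word of $G$ in the order of this product.

\begin{prop}[Localization]\label{local}
Let $\psi$ be a cycle as above satisfying (P1) and (P2), and let $G$ consist of $k$ chords joining $D_i$ to $A_i$. Then $z_{k',g}(\psi)=0$ for $k'<k$, and $z_{k,g}(\psi)=\pm\int_P\Omega_G$.
\end{prop}

\begin{lemma}[Counting]\label{count}
If $P$ is the planetary system of $C$, then $\int_P\Omega_G=\pm[\Gamma(C)]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
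Part (1) follows from Proposition \ref{local} and Lemmas \ref{count} and \ref{pbw}. For (2), let $h\neq0$ have order $k$. By Lemma \ref{gen}, $w$ is non-zero on one of the graphs of order $k$ which define $\mathcal H_{n,j}(g)$. By (1), $h$ pairs non-trivially with the corresponding cycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
\textit{Step 1: the Gauss map.} Choose boxes $U_i^-\subset U_i\subset U_i^+$ such that $U_i^-$ contains the supports of the $h_{i,v}$ and the $U_i^+$ are disjoint. Let $\phi_0$ be adapted to the subfamily $v=0$. By Lemma \ref{shield}, we may assume that $U_i$ shields $U_i^-$ and that $U_i^+$ shields $U_i$. For $v_i\in\partial\D$, the images of $A_i$ and $D_i$ are disjoint. Choose a cutoff $\chi_i$, depending on $(v_i,\theta)$, which is $1$ on the first and $0$ on the second. Define
\[
\phi_v(x,y)=\phi_0(h^{-1}x,\,h^{-1}y),\qquad h=h_{i,\,\chi_i(x)\chi_i(y)v_i},\qquad\text{for }x,y\in U_i,
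\]
and $\phi_v=\phi_0$ for all other pairs. This is smooth, since by shielding the formula gives $\phi_0$ when $x$ or $y$ is near $\partial U_i$. Its frame is $\tau_0(h^{-1}x)\,d(h^{-1})_x$, which satisfies \eqref{adapt} for $f_{v,\theta}$ by the chain rule.

Shrink $v_i$ to $0$ in $h$, and then follow the path of $\phi_0$. The frames along this path define a homotopy $\gamma$ from $df_{v,\theta}$ to $\iota$, to which $\phi_v$ is adapted. Since $\chi_i$ is $1$ on the annulus and $0$ on the disk, the formula for $\gamma$ does not involve $\chi_i$ and makes sense for all $v\in\D^k$. The homotopy given by $\psi$ also extends over $\D^k$, and the two agree at $v=0$ up to parametrization. As $\D^k$ contracts to $0$, they define homotopic families. So we may compute with $\phi_v$.

By shielding and by the choice of $\chi_i$, we have:
\begin{itemize}
\item[$(*)$] The form of an edge involves $v_i$ only if the edge is dashed and has both ends in $U_i$. Even then it does not involve $v_i$ if both ends are black and lie on the same sheet.
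\end{itemize}

\textit{Step 2: only chord diagrams survive.} Use coordinates in $\R^j$ for black vertices and in $\R^n$ for white ones. Whether a vertex lies in $U_i$ is then independent of $v$. The integrals converge absolutely, so we may integrate over $v$ first. If the integrand does not involve $v_i$, its integral over $\partial\D$ is zero; for $c=2$, this integral is the difference of two values. By $(*)$, only configurations with a dashed edge inside every $U_i$ contribute. These need $2k$ vertices, which proves the claim for $k'<k$.

For order $k$, each $U_i$ contains exactly two vertices, and there are no others. If one of them, $y$, is white, two of its edges end outside $U_i^+$, and their forms do not involve $y$. The integrand then has degree at most $n-1$ in $y\in\R^n$ and contributes nothing. So all vertices are black, and by $(*)$ there is one on each sheet. Automorphisms act freely on the assignments of vertices to sheets, which cancels $|\Aut\Gamma|$. Hence
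\[
z_{k,g}(\psi)=\pm\int_{T}\int_{\prod(A_i\times D_i)}\lambda_1\wedge\dots\wedge\lambda_k\wedge\Omega_G,\qquad\lambda_i=\int_{v_i\in\partial\D}\omega_i,
\]
where $\omega_i$ is the pull-back of the volume form by $\phi_0(f_{v,\theta}(p),f_{0,\theta}(q))$, for $(p,q)\in A_i\times D_i$.

\textit{Step 3: the chords.} The form $\lambda_i$ is closed of degree $j+1$. It vanishes near the boundary of $A_i\times D_i$, where $\omega_i$ does not involve $v_i$. Fix $u$ and $\theta$, and extend $\omega_i$ by the same formula to the $n$-manifold $\D\times(\{u\}\times[0,1])\times D_i$. By (P2), it has one singular point, around which its integral is $\pm1$. The boundary faces other than the one over $\partial\D$ contribute nothing, since $\omega_i$ does not involve $v_i$ there. By Stokes' theorem, $\lambda_i$ has integral $\pm1$ over $(\{u\}\times[0,1])\times D_i$. So $\pm\lambda_i$ is a Thom form for the core sphere of $A_i$ times the centre of $D_i$. As $\Omega_G$ is closed, the integral equals $\pm\int_P\Omega_G$.
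\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Let $a$ be an origin and $b$ the next point on its line. Let $G'$ be obtained from $G$ by deleting $b$ and joining the dashed half-edges of $a$ and $b$ at a new white vertex, with a hair ending at $a$. Since $\Omega_G$ is closed, we may let the radius of the orbit of $b$ tend to zero. In the limit, only a solid edge between $a$ and $b$ depends on the position of $b$ on its orbit. So only the sets $\Lambda$ containing such an edge contribute.

These sets come in pairs, which differ in the order of $a$ and $b$ on their line, and the pairs correspond to the sets $\Lambda'$ for $G'$. Integration over $b$ is the integration along the two-point face in the proof of Theorem \ref{closed}. Up to a sign independent of $\Lambda'$, a pair therefore gives $\omega_{\Lambda'}$ times the sum of the two solid resolutions of a degenerate graph. By STU, this sum is minus the third resolution $G'\cup\Lambda'$. Thus integration over $b$ turns $\Omega_G$ into $\pm\Omega_{G'}$.

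Repeat this for all orbits, from the inside out. At the end, only the origins remain and the dashed graph is $\Gamma(C)$. It already has $g$ loops, so $\Omega_{\Gamma(C)}$ is the constant $[\Gamma(C)]$.
\end{proof}

\section{Homotopy groups in codimension two}\label{s4}

Call $C$ \textit{rooted} if its lines can be numbered $L_0,\dots,L_{s-1}$ so that the second point of $L_0$ is a tail, and the chord from the origin of each other $L_i$ ends on an earlier line.

\begin{lemma}\label{rooted}
For $g\geq2$, the graphs $\Gamma(C)$ with $C$ rooted span $\B_{k,g}$.
\end{lemma}

\begin{proof}
Take a generator from Lemma \ref{gen}(a), with $s$ hairs. A bridgeless trivalent graph has no cut vertex, so we can cut two edges $a,b$ at a vertex $t$ of the core without disconnecting the graph. Cut further edges to get a tree, and then $s-1$ more to get $s$ trees with one black vertex each. The cut edges will be the chords. Number the trees, starting with the one containing $t$, so that each later tree is joined to an earlier one by one of these $s-1$ edges. Take the end of that edge in the later tree as its origin.

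By antisymmetry and the Jacobi identity, any multilinear bracket is a combination of left-normed brackets starting with a prescribed letter. Apply this to each later tree and its origin, and to the first tree with $[a,b]$ regarded as one letter. Direct $a$ and $b$ away from $t$, and the origin chords away from their origins. The resulting diagrams are rooted.
\end{proof}

In particular, $Pair$ is non-degenerate in the first factor for every $g\geq2$. Next, recall that connected sum makes $\K_{n,j}$ a homotopy associative and commutative $H$-space. (For the one-loop analogue of the following lemma, see \cite{Let}.)

\begin{lemma}\label{add}
For $g\geq2$, the map $z_{k,g}$ vanishes on products of two classes of positive degree, and is unchanged by multiplication by the class of a point.
\end{lemma}

\begin{proof}
Consider the connected sum of families over $X_1$ and $X_2$. Take two disjoint chains of balls $U_a^0\subset\dots\subset U_a^{2k}$ $(a=1,2)$ centred on $\R^j$, with the $a$-th summand supported inside $U_a^0$. Choose $\phi$ to be standard off the sets $U_a^0\times U_a^0$, and to depend only on $X_a$ on $U_a^0\times U_a^0$. Apply Lemma \ref{shield} to these chains. Apply it also to the direction map of $\R^j$ used for solid edges. This does not change the class, because the proof of Theorem \ref{closed} uses only the boundary values of that map.

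Suppose that a configuration has vertices in both $U_1^0$ and $U_2^0$. Each chain has a shell $U_a^{m_a+1}\setminus U_a^{m_a}$ without vertices. Let $S$ be the set of vertices outside $U_1^{m_1}\cup U_2^{m_2}$. Consider the $E$ edges whose two ends do not lie in the same one of these two balls. Their forms depend only on the positions of $S$, and $E\geq V+1$ by connectedness. Their product vanishes by \eqref{deg}. At all other configurations, the integrand involves at most one of $X_1$ and $X_2$. So $Z_{k,g}$ is the sum of a form on $X_1$ and a form on $X_2$. It has positive degree, and both claims follow; for the second, let $X_2$ consist of the given point and $\iota$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $c=2$, so that $d=(g-1)(j-1)$, and $\partial\D$ consists of two points at which a crossing is kept or undone. Let $C$ be rooted of order $k$. We first make the knots in $\psi_C$ trivial by a variant of the cross-change moves of \cite{Yos4}.

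Each side leaf, and the origin leaf of $L_0$, is joined to a node by a band without crossings. Give each of these leaves a \textit{twin}, joined in the same way to the same node, away from the moving tubes. Let the band which passes through the leaf pass through its twin immediately afterwards, in the opposite direction. For $\epsilon\in\{0,1\}^k$, let $\psi_\epsilon:T\to\K_{n,j}$ keep the $i$-th crossing and its twin if $\epsilon_i=1$, and undo both otherwise. Put $\xi_C=\sum_\epsilon(-1)^{|\epsilon|}[\psi_\epsilon]$.

A leaf, its twin and their node together form one disk, and two consecutive opposite crossings of a band with a disk cancel by an isotopy \cite{HKS,HS}. After these cancellations, no disk of $L_0$ is crossed, so its branch retracts into the base disk. This frees the origin leaf of $L_1$, and so on. Hence every embedding in $\psi_\epsilon$ is isotopic to a reparametrization of $\iota$, and is invertible in $\pi_0\mathcal K_{n,j}$. The component of $\K_{n,j}$ containing $\psi_\epsilon$ is then invertible too, by the exact sequence of the fibration.

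Switching a crossing and its twin one after the other writes $\xi_C$ as a signed sum of cycles satisfying (P1) and (P2), in each of which one member of every pair is marked. If some twin is marked, then some factor of $T$ either moves no marked sheet or moves one around an empty region. In that case $P$ is homotopic to a map which forgets this factor, and $\int_P\Omega_G=0$. By Proposition \ref{local} and Lemma \ref{count},
\begin{equation}\label{tri}
z_{k,g}(\xi_C)=\pm[\Gamma(C)],\qquad z_{k',g}(\xi_C)=0\quad(k'<k).
\end{equation}

By Lemma \ref{add}, we may translate each $\psi_\epsilon$ into the component of $\iota$ without changing these values. The rational homology of a connected homotopy associative $H$-space is generated as an algebra by spherical classes \cite{MM}. By Lemma \ref{add} again, \eqref{tri} therefore holds for an element of $\pi_d(\K_{n,j},\iota)\otimes\mathbb Q$ in place of $\xi_C$. By Lemmas \ref{rooted} and \ref{pbw}, the rank of this group is at least $\sum_k\dim\B_{k,g}$.

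This sum is infinite for $g=2$ \cite{CCTW} and for $g=3$ \cite{MO,Yos3}. Finally, the space of long immersions is weakly equivalent to $\Omega^j\mathrm{Inj}$ \cite{Sma}, which has finitely generated homotopy groups. So the kernel of $\pi_d(\K_{n,j},\iota)\to\pi_d(\mathcal K_{n,j},\iota)$ has finite rank.
\end{proof}

\end{document}
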